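\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Smooth Limits of Space Curves of Maximal Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over the complex numbers the curves of maximal genus among space curves of degree $d>s(s-1)$ not lying on a surface of degree less than $s$ are closed under smooth specialization for all $d$ if and only if $s\le 3$. For every even $s\ge 4$ closedness fails in arbitrarily large degrees. In particular, Mumford's non-reduced component of the Hilbert scheme meets a component of arithmetically Cohen--Macaulay curves. The case of complete intersections, which is the Koll\'ar--Peskine problem, remains open.
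\end{abstract}

\maketitle

\section{Introduction}

In this work we study limits of space curves of maximal genus in families all of whose members are smooth.

Let $s\ge 2$ and $d>s(s-1)$. Write $d=sb-r$ with $0\le r<s$, so that $b\ge s$. By a theorem stated by Halphen and proved by Gruson and Peskine \cite{GP}, a smooth connected curve $C\subset\PP^3$ of degree $d$ which lies on no surface of degree less than $s$ has genus at most
\begin{equation}\label{G}
G(d,s)=1+\frac{d^2}{2s}+\frac{(s-4)d}{2}-\frac{r(s-r)(s-1)}{2s}.
\end{equation}
In case of equality $C$ is linked to a plane curve of degree $r$ by surfaces of degrees $s$ and $b$. In particular, it is arithmetically Cohen--Macaulay (ACM). We call the curves attaining the bound \textit{Halphen curves of type $(d,s)$}. By semicontinuity they form an open subset $\HH(d,s)$ of the Hilbert scheme $\HH$ of smooth connected curves in $\PP^3$. We ask whether this subset is also closed. Equivalently, can a smooth limit of Halphen curves lie on a surface of degree less than $s$?

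For $r=0$ the Halphen curves are the complete intersections, and this is the question of Koll\'ar and Peskine whether a smooth limit of complete intersection curves is a complete intersection (see \cite[p.~278]{BC} and \cite{Ku}). In positive characteristic Mohan Kumar \cite{MK} showed that the answer is negative, and further examples were given in \cite{MPR}. These constructions depend on the Frobenius morphism. In characteristic zero the question is open. It was studied, together with other questions on smooth specializations, by Ellia and Hartshorne \cite{EH}.

If maximality of the genus is dropped, then a smooth limit of ACM curves need not be ACM, as was shown by Sernesi \cite{Se}. His curves lie on quartic surfaces and have degree $18$ and genus $39=G(18,4)-1$. We do not know of earlier examples of maximal genus in characteristic zero.

Our main result determines the values of $s$ for which Halphen curves are always closed under smooth specialization. The base field is $\mathbb C$.

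\begin{theorem}\label{intro}
Let $s\ge 2$. The subset $\HH(d,s)\subset\HH$ is closed for every $d>s(s-1)$ if and only if $s\le 3$.
\end{theorem}

The case $s\le 3$ is elementary. For $s\ge 4$ we prove the following more precise statement. Its second part shows that closedness cannot be restored by taking $d$ large with respect to $s$.

\begin{theorem}\label{families}
Suppose that one of the following conditions holds:\\
(1) $s\ge 4$ and $s^2-s+2\le d\le s^2-2$;\\
(2) $s=2m\ge 4$ and $d=m+2m(m-1)n$ for an integer $n\ge 3$.\\
Then there is a flat family of smooth connected curves $C_t\subset\PP^3$ over a neighbourhood of $0\in\mathbb A^1$, such that $C_t$ is a Halphen curve of type $(d,s)$ for $t\ne 0$, while $C_0$ lies on a surface $S$ of degree $s-1$ and is not ACM. In case (1) the surface $S$ has at most ordinary double points, and in case (2) it is smooth.
\end{theorem}

For $s=4$ the second condition covers all $d\equiv 2\pmod 4$ with $d>12$, and the limit curves belong to well-known families. Let $H$ be a plane section and $L$ a line on a smooth cubic surface. Mumford \cite{Mu} proved that the curves of class $4H+2L$ are dense in a generically non-reduced component of $\HH$. Generalizations of this example were studied by Kleppe \cite{Kl}.

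\begin{corollary}\label{Mumford}
For every $b\ge 4$ the closure of $\HH(4b-2,4)$ contains a smooth curve of class $bH+(b-2)L$ on a smooth cubic surface. In particular, Mumford's component of the Hilbert scheme of smooth curves of degree $14$ and genus $24$ meets a component whose general member is ACM.
\end{corollary}

We do not settle the Koll\'ar--Peskine problem itself. In all our families the residual plane curve has degree $2\le r\le s-2$, and for $s\ge 4$ we prove nothing about the residues $r\in\{0,1,s-1\}$.

The proof is explicit. We write down forms $F_t,G_t$ of degrees $s$ and $b$ containing a fixed plane curve $D$, such that $F_0$ defines the union of a plane and a surface $S$. On an affine open subset of $\PP^3$ we find a curve $C_0\subset S$ contained in the limit of the residual curves. The forms are chosen so that $C_0$ is smooth and has exactly the degree and the genus of a Halphen curve. This leaves no room for other components or embedded points in the limit.

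The paper is organized as follows. In Section \ref{general} we recall the necessary facts on liaison and prove a criterion for a curve to be a limit of Halphen curves. In Section \ref{curves} we construct the curves $C_0$. In Section \ref{limits} we construct the families and prove the statements above.

\textbf{Notation.}
\begin{center}
\begin{tabular}{ r l }
$\mathbb C$ & base field\\
$\HH$ & Hilbert scheme of smooth connected curves in $\PP^3$\\
$\HH(d,s)$ & open subset of Halphen curves of type $(d,s)$\\
$\II_C$ & ideal sheaf of a subscheme $C\subset\PP^3$\\
$V(f_1,\ldots,f_k)$ & common zero locus of $f_1,\ldots,f_k$\\
$H$ & class of a plane section of a surface\\
$\dv\sigma$ & divisor of a rational section $\sigma$ of a line bundle\\
$\sim$ & linear equivalence of Weil divisors
\end{tabular}
\end{center}

\section{General Notions}\label{general}

Throughout this section $s,b,r$ are integers with $0<r<s\le b$, and $d=sb-r$. Substituting this value of $d$ into (\ref{G}), we get
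\begin{equation}\label{genus}
\begin{split}
2G(d,s)-2&=(d-r)(s+b-4)+r(r-3)\\
&=d(s+b-5)+(s-r)(b-r).
\end{split}
\end{equation}

We use the following facts on liaison \cite{PS}. Let $D\subset\PP^3$ be a plane curve of degree $r$, and let $F,G$ be coprime forms of degrees $s,b$ in its ideal. Let $X=V(F,G)$, and let $C$ be defined by $\II_C=\II_X:\II_D$. Then $C$ is a curve of degree $d$, we have $X=C\cup D$ as sets, and
$$2p_a(C)-2p_a(D)=(d-r)(s+b-4),$$
$$\II_C/\II_X\cong\omega_D(4-s-b)\cong\OO_D(r+1-s-b).$$
Since $2p_a(D)-2=r(r-3)$ and $r<s\le b$, it follows that
\begin{equation}\label{linked}
p_a(C)=G(d,s),\qquad H^0(\II_C(s-1))=0.
\end{equation}

The next two lemmas are standard.

\begin{lemma}\label{lift}
Let $C_0$ be a member of a flat family of curves in $\PP^3$. If $H^0(\II_{C_0}(k))\ne 0$ and $H^1(\II_{C_0}(k))=0$, then all nearby members lie on surfaces of degree $k$.
\end{lemma}

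\begin{proof}
The ideal sheaf of the family is flat over the base. By cohomology and base change \cite[III, Theorem 12.11]{Ha}, the vanishing of $H^1$ implies that every section of $\II_{C_0}(k)$ extends to nearby fibers.
\end{proof}

\begin{lemma}\label{Bertini}
Let $\mathcal L$ be a line bundle on a smooth variety $X$, generated by a finite-dimensional space of sections $W$, and let $\sigma_0$ be any section of $\mathcal L$. Then for general $\tau\in W$ the zero scheme of $\sigma_0+\tau$ is a smooth divisor (possibly empty).
\end{lemma}

\begin{proof}
The subscheme $\{(x,\tau):\sigma_0(x)+\tau(x)=0\}\subset X\times W$ is an affine bundle over $X$, so it is smooth. Apply generic smoothness to its projection to $W$.
\end{proof}

The following lemma will allow us to recognize curves with the numerical invariants of a Halphen curve on a surface of degree $s-1$.

\begin{lemma}\label{numerical}
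Let $S\subset\PP^3$ be a normal surface of degree $s-1$, and let $C$ be a smooth projective curve contained in the smooth locus of $S$. Suppose that $C\sim bH+E$, where $E$ is an effective divisor, $C$ has positive degree on every component of $E$, and
$$\deg E=b-r,\qquad C\cdot E=(s-r)(b-r).$$
Then $C$ is connected, has degree $d$ and has genus $G(d,s)$.
\end{lemma}

\begin{proof}
We have $\deg C=b(s-1)+b-r=d$. The divisor $C$ is Cartier, and
$$C^2=bd+(s-r)(b-r)>0.$$
If an irreducible curve $\Gamma\subset S$ is not a component of $E$, then the restriction to $\Gamma$ of the effective Cartier divisor $E\sim C-bH$ has non-negative degree. Hence $C\cdot\Gamma\ge b\deg\Gamma>0$. By the Nakai--Moishezon criterion $C$ is ample, so it is connected \cite[III, Corollary 7.9]{Ha}. Since $\omega_S\cong\OO_S(s-5)$, adjunction gives
$$2g(C)-2=d(s+b-5)+(s-r)(b-r),$$
and we conclude by (\ref{genus}).
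\end{proof}

Now we give the criterion which we apply to both constructions. It requires us to compute the limit only on an open subset.

\begin{lemma}\label{criterion}
Let $D\subset\PP^3$ be a plane curve of degree $r$, and let $C_0\subset\PP^3$ be a smooth connected curve of degree $d$ and genus $G(d,s)$. Let $F,G$ be forms of degrees $s,b$ with coefficients in $\mathbb C[t]$, lying in the ideal of $D\times\mathbb A^1$. Suppose that there are an open subset $U\subset\PP^3$ meeting $C_0$ and sections $\Phi_1,\Phi_2$ of line bundles on $U\times\mathbb A^1$, such that, as sets,\\
(a) $V(\Phi_1,\Phi_2)=V(F,G)$ in $U\times(\mathbb A^1\setminus\{0\})$;\\
(b) $V(\Phi_1,\Phi_2,t)=(C_0\cap U)\times\{0\}$.\\
Then $C_0$ is the special fiber of a flat family over a neighbourhood of $0\in\mathbb A^1$ whose other fibers are Halphen curves of type $(d,s)$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $V(\Phi_1,\Phi_2)$ containing $(C_0\cap U)\times\{0\}$, with its reduced structure. By Krull's theorem $\dim Z\ge 2$. By (b) the intersection of $Z$ with $V(t)$ has dimension one. Therefore $\dim Z=2$ and $Z$ dominates $\mathbb A^1$.

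Put $K=\mathbb C(t)$, and let $Z_K\subset\PP^3_K$ be the generic fiber of the closure of $Z$ in $\PP^3\times\mathbb A^1$. By (a) it is a one-dimensional irreducible component of $V(F,G)\subset\PP^3_K$. The closure of $Z$ is flat over $\mathbb A^1$ and its special fiber contains $C_0$. Hence $\deg Z_K\ge d$.

If $F$ and $G$ had a non-constant common factor over $K$, then by B\'ezout's theorem the one-dimensional irreducible components of $V(F,G)$ would have total degree at most $(s-1)(b-1)<d$. So $F$ and $G$ are coprime. Let $C_K$ be the curve linked by them to $D_K$. It has degree $d$ and satisfies (\ref{linked}). It contains $Z_K$, because $\deg Z_K>\deg D$.

The scheme-theoretic closure $\mathcal C\subset\PP^3\times\mathbb A^1$ of $C_K$ is flat over $\mathbb A^1$. Its fiber over $0$ contains the reduced curve $C_0$ and has the same Hilbert polynomial as $C_0$. Therefore this fiber is equal to $C_0$ as a scheme. It follows that all fibers over a neighbourhood of $0$ are smooth and connected. By (\ref{linked}) and semicontinuity, only finitely many fibers lie on a surface of degree $s-1$. It remains to remove from the base the corresponding points other than $0$.
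\end{proof}

\section{Curves on Surfaces of Degree $s-1$}\label{curves}

\subsection{Curves of degree less than $s^2$.}\label{small}
Let $s\ge 4$ and $2\le r\le s-2$. Fix independent linear forms $x,u$, and choose general forms $q,c,h,a,w$ with
$$\deg q=2,\quad\deg c=r-2,\quad\deg h=s-2-r,$$
$$\deg a=s-r,\quad\deg w=s-3.$$
Forms of degree zero are taken to be $1$. Put
\begin{equation}\label{AB}
A=ac,\qquad B=qch+uw,\qquad f=uA+xB=u(ac+xw)+xqch.
\end{equation}
The surface $S=V(f)$ has degree $s-1$. The plane $V(u)$ cuts it in the sum of the curves
$$L=V(u,x),\qquad D=V(u,qc),\qquad R=V(u,h)$$
of degrees $1$, $r$ and $s-2-r$.

By generality the curves cut on the plane $V(u)$ by $x,q,c,h$ are smooth or empty, and their union has only nodes. We may also assume that $a$ and $w$ are non-zero at the nodes lying on $L$, and that $ac+xw$ is non-zero at the other nodes.

\begin{lemma}\label{nodal}
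The singular points of $S$ are the $r-2$ points of $V(u,x,c)$. They are ordinary double points.
\end{lemma}

\begin{proof}
A point of $S\cap V(u)$ is singular on $S$ if and only if it is a node of $L+D+R$ at which $ac+xw$ vanishes. These are exactly the points of $V(u,x,c)$. At such a point $u,x,c$ are local coordinates, and
\begin{equation}\label{node}
f=a\cdot uc+w\cdot ux+qh\cdot xc,
\end{equation}
where $a$, $w$ and $qh$ are units. So the point is an ordinary double point.

On the open set $u\ne 0$ we vary $a$ and $w$. By Lemma \ref{Bertini}, the surface $S$ is smooth there outside $V(x,c)$, which is a smooth curve or is empty. Along $V(x,c)$ we have $\mathrm df=u(a\,\mathrm dc+w\,\mathrm dx)$, and general $a,w$ have no common zero on it.
\end{proof}

Consider the rational section $\lambda=A/x=-B/u$ of $\OO_S(s-3)$. It is regular outside $L$. For $M,N\in H^0(\II_D(s))$ define a rational section of $\OO_S(s+1)$ by
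\begin{equation}\label{sigma1}
\sigma=q^2\lambda+xN-uM.
\end{equation}

\begin{proposition}\label{first}
For general $M,N$ we have $\dv\sigma=C_0+D-L$, where $C_0$ is a smooth connected curve of degree $s^2-r$ and genus $G(s^2-r,s)$.
\end{proposition}

\begin{proof}
Define the divisor $C_0$ by this formula. Firstly we consider the smooth surface $S\setminus L$. The section $q^2\lambda$ vanishes on $D\setminus L$, because there $x\ne 0$ and $q^2\lambda=(qa/x)\cdot qc$. The sheaf $\II_D(s)$ is globally generated, so the sections $xN-uM$ generate the line bundle $\OO_S((s+1)H-D)$ on $S\setminus L$. By Lemma \ref{Bertini}, $C_0$ is a smooth effective divisor on $S\setminus L$.

Now let $p\in L$. There are three cases.

Suppose that $p\notin D$, that is, $qc$ is a unit at $p$. Then $A$ or $B$ is a unit at $p$, since $a$ and $h$ have no common zero on $L$. If $A$ is a unit, then $x$ is a local equation of $L$ on $S$, and $x\sigma=q^2A+x(xN-uM)$ is a unit. If $B$ is a unit, then $u$ is a local equation of $L$, and $u\sigma=-q^2B+u(xN-uM)$ is a unit. So $\dv\sigma=-L$ near $p$, and $C_0$ does not pass through $p$.

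Suppose that $q(p)=0$. Then $A$ and $ch$ are units at $p$, and by (\ref{AB}) the function $u$ is a unit multiple of $xq$ on $S$. Thus $x,q$ are local coordinates on $S$, in which $L=V(x)$ and $D=V(q)$. On $S$ the forms $M,N$ are locally divisible by $q$. Hence the local equation of $C_0$ is
$$x\sigma/q=qA+x^2\psi$$
for a regular function $\psi$. So $C_0$ is smooth at $p$ and transversal to $L$.

Finally, suppose that $c(p)=0$, so that $p$ is a double point of $S$. Using (\ref{node}), we find that
$$\frac c\lambda=\frac xa,\qquad\frac u\lambda=\frac{ux}{ac}=-\frac{au+qhx}{aw}$$
are regular at $p$. Hence $M/\lambda$ and $N/\lambda$ are regular, and $\sigma/\lambda=q^2+xN/\lambda-uM/\lambda$ is a unit. Put $L'=V(x,c)$. By (\ref{node}), near $p$ we have $\dv c=D+L'$ and $\dv x=L+L'$. Therefore $\dv\sigma=\dv\lambda=D-L$ near $p$, and $C_0$ does not pass through $p$.

We have proved that $C_0$ is a smooth curve in the smooth locus of $S$ and that $C_0\cdot L=2$. Since $H\sim L+D+R$, we have
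$$C_0\sim(s+1)H+L-D\sim sH+E,\qquad E=2L+R.$$
The curve $R$ lies in the smooth locus of $S$. It meets $L$ and $D$ transversally in $\deg R$ and $r\deg R$ points, respectively. So
$$C_0\cdot R=(s+2-r)\deg R=(s-r)^2-4,$$
which is positive if $R$ is non-empty. It follows that $\deg E=s-r$ and $C_0\cdot E=(s-r)^2$. Now apply Lemma \ref{numerical} with $b=s$.
\end{proof}

\subsection{Curves of large degree.}\label{large}
The notation of this subsection is independent of the previous one. Let $m\ge 2$, $n\ge 3$, and put
\begin{equation}\label{sbr}
s=2m,\qquad r=m,\qquad b=1+n(m-1).
\end{equation}
Then $b\ge 3m-2\ge s$, and $d=sb-r=m+2m(m-1)n$.

Fix a linear form $u$. Choose forms $y,z$ of degrees $m,m-1$, such that the plane curves
$$D=V(u,y),\qquad Y=V(u,z)$$
are smooth and meet transversally. Let $w$ be a general form of degree $2m-2$. In particular, $w$ has no zeros on $D\cap Y$. Put
$$S=V(uw+yz).$$

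This surface has degree $s-1$ and is smooth. Indeed, outside $V(u)$ this follows from Lemma \ref{Bertini}. The plane section $D+Y$ is smooth outside $D\cap Y$, and at the points of $D\cap Y$ the differential of the equation is $w\,\mathrm du\ne 0$.

Consider the rational section $v=y/u=-w/z$ of $\OO_S(m-1)$. It is regular outside $Y$.

\begin{lemma}\label{pole}
If $e$ is a local equation of $Y$ on $S$ at a point of $Y$, then $ev$ is a unit at this point.
\end{lemma}

\begin{proof}
At such a point either $y$ or $w$ is a unit. In the first case $u$ is a local equation of $Y$, and $uv=y$. In the second case $z$ is a local equation of $Y$, and $zv=-w$.
\end{proof}

For forms $M,N$ of degrees $n(m-1)$ and $2m-1$ define a rational section of $\OO_S(b)$ by
\begin{equation}\label{sigma2}
\sigma=u(v^n+M)+(-z)^{n-2}N.
\end{equation}

\begin{proposition}\label{second}
For general $M,N$ we have $\dv\sigma=C_0-(n-1)Y$, where $C_0$ is a smooth connected curve of degree $d$ and genus $G(d,s)$.
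\end{proposition}

\begin{proof}
Define $C_0$ by this formula. The forms $u,z$ have no common zero on $S\setminus Y$, so the sections $uM+(-z)^{n-2}N$ generate $\OO_S(b)$ there. By Lemma \ref{Bertini}, $C_0$ is a smooth effective divisor on $S\setminus Y$.

Near a point of $Y$ write $u=e\delta$, where $e$ and $\delta$ are local equations of $Y$ and $D$. The local equation of $C_0$ is
$$e^{n-1}\sigma=\delta(ev)^n+e^{n-1}\bigl(uM+(-z)^{n-2}N\bigr).$$
By Lemma \ref{pole} it is regular, and its restriction to $Y$ is a unit multiple of $\delta|_Y$. Hence $C_0$ is effective, and the scheme $C_0\cap Y$ is equal to $D\cap Y$, which consists of $m(m-1)$ reduced points. In particular, $C_0$ is smooth at these points too.

We have $C_0\sim bH+E$ with $E=(n-1)Y$. By (\ref{sbr}),
$$\deg E=(n-1)(m-1)=b-r,$$
$$C_0\cdot E=(n-1)m(m-1)=(s-r)(b-r).$$
Since $C_0\cdot Y>0$, Lemma \ref{numerical} applies.
\end{proof}

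\section{Families of Curves of Maximal Genus}\label{limits}

\subsection{Special cases.}
Firstly we deal with the values of $s$ for which there are no degenerations.

\begin{proposition}\label{closed}
If $s\in\{2,3\}$ and $d>s(s-1)$, then $\HH(d,s)$ is closed in $\HH$.
\end{proposition}

\begin{proof}
Let $C_0\in\HH$ be a point of the closure. It has degree $d$ and genus $G(d,s)$, so we need to show that it lies on no surface of degree less than $s$. Plane curves are ACM, so by Lemma \ref{lift} the curve $C_0$ is not planar. This settles the case $s=2$.

Let $s=3$, and suppose that $C_0$ lies on an irreducible quadric $Q$. By Lemma \ref{lift} we have $H^1(\II_{C_0}(2))\ne 0$. A curve on a quadric cone is a complete intersection or is linked to a line, so it is ACM. Hence $Q$ is smooth. Let $(\alpha,\beta)$, $\alpha\le\beta$, be the bidegree of $C_0$. Then
$$H^1(\II_{C_0}(2))\cong H^1(\OO_Q(2-\alpha,2-\beta)),$$
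and by the K\"unneth formula this group vanishes for $\alpha\ge 3$. So $\alpha\le 2$, and $g(C_0)\le d-3$. But (\ref{G}) gives $G(d,3)\ge(d-1)(d-2)/6>d-3$ for $d\ge 7$, which is a contradiction.
\end{proof}

\subsection{Families of degree less than $s^2$.}
We use the notation of Section \ref{small}.

\begin{proof}[Proof of Theorem \ref{families} in case (1)]
Here $b=s$ and $r=s^2-d$, so $2\le r\le s-2$. Choose $M,N$ and $C_0$ as in Proposition \ref{first}. Define forms of degree $s$ by
\begin{equation}\label{FG1}
F=xf+tqA+t^2M,\qquad G=uf-tqB+t^2N.
\end{equation}
They lie in the ideal $(u,qc)$ of $D$, since this holds for $f$, $qA$, $B$, $M$ and $N$. Put
$$\Phi_1=qf+t(uM-xN),\qquad\Phi_2=q^2A+x(xN-uM)+tqM.$$
Using $f=uA+xB$, we get
$$uF-xG=t\Phi_1,\qquad qF-x\Phi_1=t\Phi_2.$$

Let $U\subset\PP^3$ be the complement of $V(xuq)$. The last two identities show that $F,G$ and $\Phi_1,\Phi_2$ generate the same ideal on $U\times(\mathbb A^1\setminus\{0\})$. For $t=0$ the equation $\Phi_1=0$ defines $S\cap U$, and by (\ref{sigma1}) the restriction of $\Phi_2$ to $S$ is $x\sigma$. Since $U$ is disjoint from $L$ and $D$, the zero locus of $x\sigma$ on $S\cap U$ is $C_0\cap U$. This set is non-empty, because an irreducible curve on $S$ of degree $d>2(s-1)$ lies on no plane or quadric.

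Thus Lemma \ref{criterion} gives the required family. The curve $C_0$ lies on $S$, and the other members lie on no surface of degree $s-1$. By Lemma \ref{lift} we get $H^1(\II_{C_0}(s-1))\ne 0$, so $C_0$ is not ACM. The singularities of $S$ are described in Lemma \ref{nodal}.
\end{proof}

\begin{remark}
Modulo $t^2$ the pair $(F,G)$ in (\ref{FG1}) is obtained from $(A,B)$ by the matrix
$$\begin{pmatrix}xu+tq&x^2\\u^2&xu-tq\end{pmatrix}$$
of determinant $-t^2q^2$. Up to signs, this is a homogeneous version of Cohn's matrix \cite{Co}. On $\PP^2$, where $x,u,q$ have no common zero, such a matrix gives a non-split limit of a trivial bundle; degenerations of this kind were studied by Str\o mme \cite{St}. On $\PP^3$ these forms have two common zeros, and our construction makes the residual curve $D$ pass through both of them.
\end{remark}

\subsection{Families of large degree.}
Now we use the notation of Section \ref{large}. Let $\xi$ be a new variable of degree $m-1$, give $t$ degree zero, and put
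$$Q(\xi)=t\xi^2+z\xi+w.$$
We need to divide a power of $\xi$ by $Q$, keeping track of the powers of $t$. This leads to the usual recursion of Chebyshev type.

\begin{lemma}\label{division}
For every $j\ge 2$ there are homogeneous polynomials $\alpha_j,\beta_j\in\mathbb C[t,z,w]$ and $T_j\in\mathbb C[t,z,w,\xi]$ of degrees $(j-1)(m-1)$, $j(m-1)$ and $(j-2)(m-1)$, such that
\begin{equation}\label{div}
t^{j-1}\xi^j=Q(\xi)T_j(\xi)+\alpha_j\xi+\beta_j,
\end{equation}
$$\alpha_j\equiv(-z)^{j-1},\qquad T_j\equiv(-z)^{j-2}\pmod t.$$
\end{lemma}

\begin{proof}
Take $T_2=1$, $\alpha_2=-z$, $\beta_2=-w$. Multiplying (\ref{div}) by $t\xi$ and substituting $t\xi^2=Q-z\xi-w$ in the term $\alpha_jt\xi^2$, we obtain (\ref{div}) for $j+1$ with
$$T_{j+1}=t\xi T_j+\alpha_j,\qquad\alpha_{j+1}=t\beta_j-z\alpha_j,\qquad\beta_{j+1}=-w\alpha_j.$$
The statements on degrees and the congruences follow by induction.
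\end{proof}

\begin{proof}[Proof of Theorem \ref{families} in case (2)]
Choose $M,N$ and $C_0$ as in Proposition \ref{second}. Put
\begin{equation}\label{FG2}
F=ty^2+uyz+u^2w+t^{n-1}uN,\qquad G=\alpha_ny+\beta_nu+t^{n-1}uM.
\end{equation}
These are forms of degrees $s$ and $b$, lying in the ideal $(u,y)$ of $D$.

Let $U$ be the complement of the plane $V(u)$, and substitute $\xi=y/u$ on $U$. By (\ref{div}),
$$F=u^2Q(\xi)+t^{n-1}uN,\qquad G=t^{n-1}u(\xi^n+M)-uQ(\xi)T_n(\xi).$$
Therefore
$$G+\frac{T_n(\xi)}{u}F=t^{n-1}\Phi_2,\qquad\text{where}\quad\Phi_2=u(\xi^n+M)+T_n(\xi)N.$$
So condition (a) of Lemma \ref{criterion} holds for $\Phi_1=F$ and $\Phi_2$.

For $t=0$ we have $\Phi_1=u(uw+yz)$, which defines $S\cap U$. On $S\cap U$ we have $\xi=v$, and by Lemma \ref{division} the restriction of $\Phi_2$ is the section $\sigma$ from (\ref{sigma2}). Its zero locus on $S\cap U$ is $C_0\cap U$. This set is non-empty, since $\deg C_0>s-1$. Hence condition (b) holds too, and Lemma \ref{criterion} gives the required family. As in case (1), Lemma \ref{lift} shows that $C_0$ is not ACM.
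\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
For $s\le 3$ apply Proposition \ref{closed}. For $s\ge 4$ the subset $\HH(s^2-2,s)$ is not closed by Theorem \ref{families}~(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Mumford}]
Take $m=2$ and $n=b-1$ in the last construction. Then $S$ is a smooth cubic surface, $Y$ is a line, $d=4b-2$, and $C_0\sim bH+(b-2)Y$ by Proposition \ref{second}. The set $\HH(4b-2,4)$ is open in $\HH$ and consists of ACM curves. So its closure is a union of irreducible components whose general members are ACM, and one of them contains $C_0$. For $b=4$ the curve $C_0$ has class $4H+2Y$, so it also lies on Mumford's component.
\end{proof}

\begin{thebibliography}{MPR}

\bibitem[BC]{BC} E.~Ballico, C.~Ciliberto (eds.), \textit{Algebraic Curves and Projective Geometry}, Lecture Notes in Math. 1389, Springer, 1989.

\bibitem[Co]{Co} P.~M.~Cohn, \textit{On the structure of the $GL_2$ of a ring}, Publ. Math. IH\'ES 30 (1966), 5--53.

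\bibitem[EH]{EH} Ph.~Ellia, R.~Hartshorne, \textit{Smooth specializations of space curves: questions and examples}, in: Commutative Algebra and Algebraic Geometry (Ferrara), Lecture Notes in Pure and Appl. Math. 206, Dekker, 1999, 53--79.

\bibitem[GP]{GP} L.~Gruson, C.~Peskine, \textit{Genre des courbes de l'espace projectif}, in: Algebraic Geometry (Troms\o, 1977), Lecture Notes in Math. 687, Springer, 1978, 31--59.

\bibitem[Ha]{Ha} R.~Hartshorne, \textit{Algebraic Geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[Kl]{Kl} J.~O.~Kleppe, \textit{Non-reduced components of the Hilbert scheme of smooth space curves}, in: Space Curves (Rocca di Papa, 1985), Lecture Notes in Math. 1266, Springer, 1987, 181--207.

\bibitem[Ku]{Ku} S.~Kumar, \textit{An approach towards the Koll\'ar--Peskine problem via the instanton moduli space}, arXiv:1202.1267.

\bibitem[MK]{MK} N.~Mohan Kumar, \textit{Smooth degeneration of complete intersection curves in positive characteristic}, Invent. Math. 104 (1991), 313--319.

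\bibitem[MPR]{MPR} N.~Mohan Kumar, C.~Peterson, A.~P.~Rao, \textit{Degenerating families of rank two bundles}, Proc. Amer. Math. Soc. 131 (2003), 3681--3688.

\bibitem[Mu]{Mu} D.~Mumford, \textit{Further pathologies in algebraic geometry}, Amer. J. Math. 84 (1962), 642--648.

\bibitem[PS]{PS} C.~Peskine, L.~Szpiro, \textit{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. 26 (1974), 271--302.

\bibitem[Se]{Se} E.~Sernesi, \textit{Un esempio di curva ostruita in $\PP^3$}, Seminario di Variabili Complesse, Bologna, 1981, 223--231.

\bibitem[St]{St} S.~A.~Str\o mme, \textit{Deforming vector bundles on the projective plane}, Math. Ann. 263 (1983), 385--397.

\end{thebibliography}

\end{document}
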